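\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The exterior Bernstein theorem]
{An elementary proof of the exterior Bernstein theorem
for special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Li, Li and Yuan that solutions of
supercritical special Lagrangian equations in exterior domains are
asymptotically quadratic. Convergence of the Hessian comes from an
integration by parts and the mean value inequality on the gradient graph,
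and the rate comes from a Neumann series in $L^p$. No Harnack inequality and
no Evans--Krylov estimate is used, and the plane is treated together with
the higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following theorem of Li, Li and Yuan
\cite{LLY20}, which describes the behavior at infinity of every exterior
solution of a supercritical special Lagrangian equation.

\begin{theorem}\label{thm.main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded domain, and let $\Theta$
be a constant with $|\Theta|>(n-2)\pi/2$. Suppose that $u$ is smooth and
that the eigenvalues $\lambda_i$ of its Hessian satisfy
\begin{equation}\label{eqn.SLE}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta
\quad\text{in }\R^n\setminus\bar\Omega.
\end{equation}
Then there is exactly one quadratic polynomial $Q$ such that, for every
$k\ge0$, as $|x|\to\infty$,
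\begin{align}
u(x)&=Q(x)+O_k(|x|^{2-n})&&\text{if }n\ge3,\label{eqn.hd}\\
u(x)&=Q(x)+\frac d2\log x^T(I+(D^2Q)^2)x+O_k(|x|^{-1})
&&\text{if }n=2.\label{eqn.2d}
\end{align}
Here $\varphi=O_k(|x|^a)$ stands for $|D^k\varphi|=O(|x|^{a-k})$, and, with
$\nu$ the outer unit normal of $\Omega$,
\begin{equation}\label{eqn.d}
d=\frac1{2\pi}\left(\int_{\p\Omega}\big(\cos\Theta\,u_\nu
+\sin\Theta\,u_1(u_{22},-u_{12})\cdot\nu\big)\,ds
-\sin\Theta\,|\Omega|\right).
\end{equation}
\end{theorem}

Formula \eqref{eqn.d} presupposes that $\p\Omega$ is regular and that $u$ is
smooth up to it. Otherwise it is read on any smooth bounded domain
containing $\bar\Omega$.

The gradient graph of a solution of \eqref{eqn.SLE} is a minimal submanifold
of $\R^{2n}$ \cite{HL82}. Yuan \cite{Y06} proved that entire solutions with
supercritical phase are quadratic. At the critical phase $(n-2)\pi/2$ this
fails, as shown by harmonic functions for $n=2$, by Warren \cite{W16} for
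$n=3$, and by C.~Li \cite{Li26} for $n\ge4$. For the Monge--Amp\`ere
equation, the counterpart of Theorem~\ref{thm.main} is due to Ferrer,
Mart\'inez and Mil\'an \cite{FMM99} in the plane and to Caffarelli and Li
\cite{CL03} in general.

The proof in \cite{LLY20} starts by rotating the graph so that the Hessian
is bounded. For $n\ge3$ it then combines the Evans--Krylov estimate, the
Krylov--Safonov Harnack inequalities, a linear exterior Liouville theorem
and successive barriers. For $n=2$ it uses a separate argument with Laurent
series. Two other approaches to uniformly elliptic equations in exterior
domains have appeared since. Lian and Zhang \cite{LZ24}, adapting an idea of
Hong and Yuan \cite{HY21}, compare the solution with an entire one; they too
rely on the Harnack inequality and on $C^{2,\alpha}$ regularity for convex
equations. Li and Liu \cite{LL23} treat the plane by quasiconformal
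mappings. The higher order expansions of Liu and Bao \cite{LB20} and of Han
and Marchenko \cite{HM25} take Theorem~\ref{thm.main} as their starting
point.

Our proof needs no regularity theory for equations with merely measurable
coefficients, and none for fully nonlinear equations. It rests on three
observations.

First, once the Hessian is bounded, the pure second derivatives are bounded
subharmonic functions on a minimal submanifold, on which the $(2-n)$th power
of the ambient distance is superharmonic. One integration by parts then
gives $\int|D^3u|^2|x|^{2-n}<\infty$ near infinity. So $D^2u$ is nearly
constant on average over large annuli, and the mean value inequality and the
maximum principle turn this into convergence.

Second, once the Hessian converges to a matrix $A$, the equation is a small
perturbation of Laplace's. A Neumann series shows that $D^2u-A\in L^p$ for
every $p>1$. This is enough decay to read the whole expansion from a single
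Newtonian potential, whether or not $n=2$.

Third, the argument works with an arbitrarily small angle of rotation. We can
therefore fill the hole with a cutoff function, and need no extension of $u$
with a prescribed lower bound on its Hessian.

The tools have a history. The rotation and the convexity behind
Lemma~\ref{lem.sub} are Yuan's \cite{Y02,Y06}; the latter uses a device from
\cite{CNS85}. From \cite{LLY20} we keep the general plan, the passage from
one-sided to two-sided Hessian bounds, and the strip argument that undoes the
rotation. The Newtonian potential and the flux computation of $d$ appear in
\cite{CL03,LLY20}. Testing subharmonic functions of the Gauss map against a
Green's function goes back to \cite{HJW80}; see also \cite{JXY16}. The mean
value inequality is a standard tool in Hessian estimates for
\eqref{eqn.SLE}, as in \cite{WY09}, and the Neumann series is Bojarski's
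argument for the Beltrami equation \cite{B57}. Our contribution is to combine
these so that the heavier theory is not needed.

\section{An exterior Liouville theorem}\label{sec.ELT}

This section treats solutions with bounded Hessian. Let $\Phi$ be the
fundamental solution of the Laplacian, so that $\Delta\Phi=\delta_0$, and
$\Phi=\frac1{2\pi}\log|x|$ when $n=2$. Matrices carry the Euclidean norm.
Constants $C$ may depend on the solution.

\begin{theorem}\label{thm.bdd}
Let $n\ge2$ and $\Theta\ge(n-2)\pi/2$. Suppose that $u\in C^\infty(\R^n)$,
that $|D^2u|\le K$, and that $F(D^2u)=\Theta$ for $|x|\ge R_0>0$. Then there
is a quadratic polynomial $Q$, whose Hessian $A$ satisfies $F(A)=\Theta$,
such that
\[
u(x)=Q(x)+m\,\Phi(G^{1/2}x)+O_k(|x|^{1-n})\quad\text{for all }k\ge0,
\]
where $G=I+A^2$ and
\begin{equation}\label{eqn.m}
m=\sqrt{\det G}\int_{\R^n}\tr\big(G^{-1}(D^2u-A)\big)\,dx.
\end{equation}
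\end{theorem}

Parametrize the graph by $X(x)=(x,Du(x))$. Its metric is $g=I+(D^2u)^2$, and
its volume element satisfies $dx\le d\mu\le C\,dx$. The function $F$ is
smooth, with $DF(M)=(I+M^2)^{-1}$. Hence the differentiated equation reads
$g^{ij}X_{ij}=0$. The contracted Christoffel symbols
$g^{kl}\langle g^{ij}X_{ij},X_l\rangle$ therefore vanish, and for
$|x|\ge R_0$
\begin{equation}\label{eqn.min}
\Delta_g=g^{ij}\p_{ij},\qquad \Delta_gX=0,\qquad \Delta_g|X|^2=2n.
\end{equation}
In particular the graph is minimal there.

We use the maximum principle, the Poincar\'e and Sobolev inequalities, the
linear interior Schauder estimates \cite[Chapter 6]{GT01}, and the following
three classical facts.

\begin{enumerate}
\item
(Mean value inequality on a minimal submanifold \cite[Theorem 3.4]{MS73})
If $\bar B_\rho(x)\subset\R^n\setminus\bar B_{R_0}$, and $w$ is smooth with
$\Delta_gw\ge0$ on $\bar B_\rho(x)$, then
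\[
w^+(x)\le\frac1{|B_\rho|}\int_{\{|X-X(x)|<\rho\}}w^+\,d\mu
\le\frac C{\rho^n}\int_{B_\rho(x)}w^+.
\]
This is the monotonicity formula, applied to smooth convex nondecreasing
functions of $w$ that approximate $w^+$.

\item
(Calder\'on--Zygmund inequality \cite[Chapter III, \S1]{S70})
The Fourier multipliers $T_{ij}=\p_{ij}\Delta^{-1}$ are bounded on
$L^p(\R^n)$ for $1<p<\infty$.

\item
(Schauder estimate for the Laplacian \cite[Theorem 4.8]{GT01})
For $w\in C^\infty(\bar B_1)$ we have
$\|D^2w\|_*\le C(n)(\sup|w|+\|\Delta w\|_*)$, where
\[
\|f\|_*=\sup_{|x|<1}(1-|x|)^2|f(x)|
+\sup_{|x|\le|y|<1,\ x\ne y}(1-|y|)^{5/2}\frac{|f(x)-f(y)|}{|x-y|^{1/2}}.
\]
\end{enumerate}

\subsection{Convergence of the Hessian}\label{subsec.limit}

The lower bound on the phase enters Theorem~\ref{thm.bdd} only through the
next lemma, which is Yuan's convexity \cite[Lemma 2.1]{Y06} in differential
form. We include its proof.

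\begin{lemma}\label{lem.sub}
For every unit vector $e$, we have $\Delta_gu_{ee}\ge0$ wherever the equation
holds.
\end{lemma}

\begin{proof}
Differentiate $g^{ij}u_{ije}=0$ in the direction $e$. At a point where $D^2u$
is diagonal, this gives
\[
\Delta_gu_{ee}=\sum_{i\ne j}(\lambda_i+\lambda_j)g^{ii}g^{jj}u_{ije}^2
+2\sum_i\lambda_it_i^2,
\qquad t_i=g^{ii}u_{iie},\quad\sum_it_i=0.
\]
Write $\lambda_i=\cot\alpha_i$ with $\alpha_i\in(0,\pi)$. Then
$\sum\alpha_i=n\pi/2-\Theta\le\pi$, so $\lambda_i+\lambda_j\ge0$ for
$i\ne j$. We are done unless some eigenvalue, say $\lambda_n$, is negative.
In that case $\sum_{i<n}\alpha_i\le\pi-\alpha_n<\pi/2$. Since the tangent is
increasing and superadditive on $[0,\pi/2)$, we get
$\sum_{i<n}\lambda_i^{-1}\le|\lambda_n|^{-1}$. By the Cauchy--Schwarz
inequality,
\[
|\lambda_n|t_n^2=|\lambda_n|\Big(\sum_{i<n}t_i\Big)^2
\le\sum_{i<n}\lambda_it_i^2.\qedhere
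\]
\end{proof}

\begin{lemma}\label{lem.mv}
Let $A$ be a symmetric matrix with $F(A)=\Theta$ and $|A|\le K$.
\begin{enumerate}
\item[(i)] If $F(M)=\Theta$, $|M|\le K$ and $M\le A+tI$ with $t\ge0$, then
$|M-A|\le Ct$.
\item[(ii)] If $|x|>2R_0$, then
\[
|D^2u(x)-A|\le\frac C{|x|^n}\int_{B_{|x|/2}(x)}|D^2u-A|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The average $a$ of $DF$ over the segment from $A$ to $M$ satisfies
$(1+K^2)^{-1}I\le a\le I$ and $\tr(a(M-A))=0$. So the nonnegative matrix
$Y=A+tI-M$ has
\[
|Y|\le\tr Y\le(1+K^2)\tr(aY)\le n(1+K^2)t,
\]
which proves (i). For (ii), apply the mean value inequality to
$u_{ee}-e^TAe$ for each unit vector $e$, and then use (i).
\end{proof}

\begin{lemma}\label{lem.limit}
As $|x|\to\infty$, $D^2u(x)$ converges to a matrix $A$ with $F(A)=\Theta$.
\end{lemma}

\begin{proof}
\emph{Step 1.}
We show that
\begin{equation}\label{eqn.energy}
\int_{|x|>2R_0}|D^3u|^2|x|^{2-n}\,dx<\infty.
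\end{equation}
Let $r=|X|$. For $|x|\ge R_0$ we have $|x|\le r\le C|x|$ and
$|\nabla_gr|\le1$, and \eqref{eqn.min} gives
\[
\Delta_gr^{2-n}=-n(n-2)\,r^{-n}(1-|\nabla_gr|^2)\le0.
\]
For large $R$ take a smooth cutoff $\eta\ge0$, supported in $R_0<|x|<2R$ and
equal to $1$ for $2R_0\le|x|\le R$. Choose it independent of $R$ on
$B_{2R_0}$, and with $R|D\eta|+R^2|D^2\eta|\le C$ outside $B_R$. Then
$\Delta_g(\eta r^{2-n})$ is at most $C$ on $B_{2R_0}$, at most $0$ on
$B_R\setminus B_{2R_0}$, and at most $CR^{-n}$ on $B_{2R}\setminus B_R$.

For a unit vector $e$, the function $f=(u_{ee}+K)^2$ is bounded and
nonnegative, and $\Delta_gf\ge2|\nabla_gu_{ee}|^2$ by Lemma~\ref{lem.sub}.
Hence
\[
2\int\eta r^{2-n}|\nabla_gu_{ee}|^2\,d\mu
\le\int f\,\Delta_g(\eta r^{2-n})\,d\mu\le C,
\]
with $C$ independent of $R$. Letting $R\to\infty$ and polarizing in $e$, we
obtain \eqref{eqn.energy}.

\medskip

\emph{Step 2.}
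Let $A_R$ be the average of $D^2u$ over the annulus
$S_R=B_{2R}\setminus B_{R/2}$, which is connected because $n\ge2$. By the
Poincar\'e inequality and \eqref{eqn.energy},
\[
R^{-n}\int_{S_R}|D^2u-A_R|^2\le CR^{2-n}\int_{S_R}|D^3u|^2\to0
\quad\text{as }R\to\infty.
\]
Choose an increasing sequence $R_j\to\infty$ along which $A_{R_j}$ converges,
and call the limit $A$. The average of $|D^2u-A|$ over $S_{R_j}$ tends to
zero. Thus $F(A)=\Theta$, and Lemma~\ref{lem.mv}(ii) gives
\[
\ve_j:=\max_{\p B_{R_j}}|D^2u-A|\to0.
\]
The maximum principle, applied to each $u_{ee}$, yields
$D^2u\le A+(\ve_j+\ve_{j+1})I$ on $B_{R_{j+1}}\setminus B_{R_j}$. By
Lemma~\ref{lem.mv}(i), $|D^2u-A|\le C(\ve_j+\ve_{j+1})$ on the same set.
\end{proof}

\subsection{Rate of convergence and expansion}\label{subsec.rate}

A single linear lemma supplies all the decay that we need.

\begin{lemma}\label{lem.Lp}
Let $w\in C^\infty(\R^n)$ satisfy $|\Delta w|\le o(1)|D^2w|$ as
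$|x|\to\infty$. If $D^2w\in L^q(\R^n)$ for one $q\in(1,\infty)$, then
$D^2w\in L^p(\R^n)$ for all $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
We have $w_{ij}=T_{ij}\Delta w$, because the difference is harmonic and
belongs to $L^q$. Put $b^{ij}=w_{ij}\Delta w/|D^2w|^2$ at those points
outside $B_R$ where $D^2w\ne0$, and $b^{ij}=0$ elsewhere. Then
\[
\Delta w=S(\Delta w)+f,
\qquad S=b^{ij}T_{ij},\quad f=\mathbf 1_{B_R}\Delta w\in L^p\cap L^q.
\]
Fix $R$ so large, and hence $\sup|b^{ij}|$ so small, that $S$ has norm at
most $1/2$ on both $L^p$ and $L^q$. Then $\Delta w=\sum_{l\ge0}S^lf$ in
$L^q$, and the series converges in $L^p$ as well. So $\Delta w\in L^p$, and
$w_{ij}=T_{ij}\Delta w\in L^p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.bdd}}]
Take $A$ from Lemma~\ref{lem.limit}, and set
\[
y=G^{1/2}x,\qquad v(y)=u(x)-\tfrac12x^TAx.
\]
Then $D^2v\to0$ at infinity, and for large $|y|$ the equation becomes
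\begin{equation}\label{eqn.v}
\Delta v=N(D^2v),\qquad N(M):=\tr M-F(A+G^{1/2}MG^{1/2})+\Theta.
\end{equation}
The function $N$ is smooth. Since $F(A)=\Theta$ and $DF(A)=G^{-1}$, both $N$
and $DN$ vanish at $M=0$.

\medskip

\emph{Step 1.}
We show that, for large $|y|$ and all $k\ge0$,
\begin{equation}\label{eqn.int}
|D^{k+2}v(y)|\le C_k|y|^{-k}\ve,
\qquad\text{where }\ve=\sup_{B_{|y|/2}(y)}|D^2v|.
\end{equation}
Let $\rho=|y|/2$, and let $w(z)$ be $\rho^{-2}v(y+\rho z)$ minus its tangent
plane at $z=0$. On $\bar B_1$ we have $\Delta w=N(D^2w)$, $|D^2w|\le\ve$ and
$|w|\le\ve$. Since $N(0)=0$ and $N$ has Lipschitz constant $C\ve$ on
$\{|M|\le\ve\}$, the Schauder estimate gives
\[
\|D^2w\|_*\le C\ve+C\ve\|D^2w\|_*.
\]
For large $|y|$ we absorb the last term and get $\|D^2w\|_*\le C\ve$. The
first derivatives of $w$ now solve the uniformly elliptic linear equation
$(\delta_{ij}-N_{M_{ij}}(D^2w))\p_{ij}w_l=0$, whose coefficients are bounded
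in $C^{1/2}(B_{1/2})$. Repeated use of the linear Schauder estimates gives
$|D^{k+2}w(0)|\le C_k\ve$, which is \eqref{eqn.int}.

\medskip

\emph{Step 2.}
We find the decay rate. By \eqref{eqn.v}, for large $|y|$,
\[
|\Delta v_l|\le C|D^2v|\,|D^2v_l|
\qquad\text{and}\qquad
|\Delta v|\le C|D^2v|^2.
\]
So each $v_l$, and $v$ itself, satisfies the differential inequality in
Lemma~\ref{lem.Lp}. Fix $p=5/4$, so that $1<p<n$.

By \eqref{eqn.int}, $D^3v=O(|y|^{-1})$, so $D^3v\in L^{n+1}$. The lemma,
applied to $v_l$, gives $D^3v\in L^p$. The Sobolev inequality for the
compactly supported functions $(|D^2v|-t)^+$, with $t\downarrow0$, then gives
$D^2v\in L^{np/(n-p)}$. The lemma, applied to $v$, now gives $D^2v\in L^p$.

By Lemma~\ref{lem.mv}(ii) and H\"older's inequality,
$D^2v=O(|y|^{-n/p})$, and \eqref{eqn.int} improves this to
$O_k(|y|^{-n/p})$. As $N$ vanishes to second order at $0$, we conclude that
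\begin{equation}\label{eqn.h}
h:=\Delta v=O_k(|y|^{-\gamma})\quad\text{for all }k\ge0,
\qquad\gamma=\frac{2n}p=\frac{8n}5>n+1.
\end{equation}

\medskip

\emph{Step 3.}
Let $m=\int_{\R^n}h\,dy$, which is the number in \eqref{eqn.m}. We claim that
\[
(\Phi*h)(y)-m\Phi(y)=\int_{\R^n}\big(\Phi(y-z)-\Phi(y)\big)h(z)\,dz
=O(|y|^{1-n}).
\]
The region $|z|<|y|/2$ contributes at most $C|y|^{1-n}\int|z||h(z)|\,dz$,
and this integral is finite by \eqref{eqn.h}. In the remaining region
substitute $z=|y|\zeta$ and write $\omega=y/|y|$. For every $n\ge2$ the
contribution is at most
\[
C|y|^{2-\gamma}\int_{|\zeta|\ge1/2}
|\Phi(\omega-\zeta)-\Phi(\omega)|\,|\zeta|^{-\gamma}\,d\zeta
\le C|y|^{2-\gamma}.
\]
This proves the claim.

The function $v-\Phi*h$ is harmonic in $\R^n$ and is $o(|y|^2)$, so it is an
affine function $\ell$. The remainder $E=v-\ell-m\Phi$ satisfies
$E=O(|y|^{1-n})$ and $\Delta E=h$ for $y\ne0$. By \eqref{eqn.h} and the
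interior estimates for Poisson's equation on $B_{|y|/2}(y)$, we have
$E=O_k(|y|^{1-n})$ for all $k$. The theorem follows with
$Q(x)=\frac12x^TAx+\ell(G^{1/2}x)$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

Changing the signs of $u$ and $\Theta$ changes those of $Q$ and $d$, so we
may assume that $\Theta>(n-2)\pi/2$. Multiply $u$ by a smooth function that
vanishes near $\bar\Omega$ and equals $1$ near infinity, and call the product
$U\in C^\infty(\R^n)$. The main task is to bound $D^2U$.

\medskip

\emph{Step 1.}
We rotate the graph. Let $\theta_i=\arctan\lambda_i(D^2U)$. Outside a compact
set the equation gives $\theta_i>\Theta-(n-1)\pi/2>-\pi/2$, and on that set
$D^2U$ is bounded. So we can fix a small $\vth>0$ such that
\[
\Theta-n\vth\ge(n-2)\pi/2
\qquad\text{and}\qquad
|\theta_i-\vth|\le\pi/2-\vth\quad\text{in }\R^n.
\]
With $\fc=\cos\vth$ and $\fs=\sin\vth$, put
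\[
\wt x=\fc x+\fs DU(x),\qquad\wt y=-\fs x+\fc DU(x).
\]
The matrix $\p\wt x/\p x=\fc I+\fs D^2U$ has eigenvalues
$\cos(\theta_i-\vth)/\cos\theta_i\ge\fs$. Thus $x\mapsto\wt x$ is the
gradient of a uniformly convex function, and hence a diffeomorphism of
$\R^n$. The matrix
\[
\p\wt y/\p\wt x=(-\fs I+\fc D^2U)(\fc I+\fs D^2U)^{-1}
\]
is symmetric, with eigenvalues $\tan(\theta_i-\vth)$. Therefore
$\wt y=D\wt U(\wt x)$ for a function $\wt U\in C^\infty(\R^n)$ with bounded
Hessian, and $F(D^2\wt U)=\Theta-n\vth$ near infinity.

\medskip

\emph{Step 2.}
We rotate back. Theorem~\ref{thm.bdd} gives a symmetric matrix $\wt A$ with
$D^2\wt U\to\wt A$ at infinity and $D\wt U-\wt A\wt x$ bounded on $\R^n$. So
\[
x=\fc\wt x-\fs D\wt U(\wt x)=(\fc I-\fs\wt A)\wt x+O(1).
\]
Since $x$ ranges over all of $\R^n$, it cannot stay within bounded distance
of a hyperplane. Hence $\fc I-\fs\wt A$ is invertible, and
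\[
\fc I+\fs D^2U=(\p x/\p\wt x)^{-1}=(\fc I-\fs D^2\wt U)^{-1}
\to(\fc I-\fs\wt A)^{-1}\quad\text{as }|x|\to\infty.
\]
Thus $D^2U$ is bounded, and Theorem~\ref{thm.bdd} applies to $U$. This
proves \eqref{eqn.hd}. It also proves \eqref{eqn.2d}, with $m/(2\pi)$ in
place of $d$.

\medskip

\emph{Step 3.}
Let $n=2$. We check that $m=2\pi d$. Taking the imaginary part of
$e^{-\sqrt{-1}\Theta}\det(I+\sqrt{-1}M)$ gives
\[
P(M):=\cos\Theta\,\tr M+\sin\Theta\,(\det M-1)
=\sqrt{\det(I+M^2)}\,\sin(F(M)-\Theta).
\]
The last expression shows that $P(A)=0$ and $DP(A)=\sqrt{\det G}\,G^{-1}$.
Since $P$ is quadratic, the function $w=U-Q$ satisfies
\[
P(D^2U)=\sqrt{\det G}\,\tr(G^{-1}D^2w)+\sin\Theta\,\det D^2w.
\]
Now $\det D^2w=\operatorname{div}(w_1(w_{22},-w_{12}))$, and this vector
field is $O(|x|^{-3})$ by the expansion just proved. So $\det D^2w$
integrates to zero over $\R^2$, and \eqref{eqn.m} gives
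$m=\int_{\R^2}P(D^2U)\,dx$.

Let $V[u]=\cos\Theta\,Du+\sin\Theta\,u_1(u_{22},-u_{12})$. Then
$\operatorname{div}V[U]=P(D^2U)+\sin\Theta$ in $\R^2$, and
$\operatorname{div}V[u]=\sin\Theta$ outside $\bar\Omega$. Take $R$ so large
that $U=u$ outside $B_{R/2}\supset\bar\Omega$. The divergence theorem, first
on $B_R$ and then on $B_R\setminus\bar\Omega$, gives
\[
m=\int_{\p B_R}V[u]\cdot\nu\,ds-\sin\Theta\,|B_R|
=\int_{\p\Omega}V[u]\cdot\nu\,ds-\sin\Theta\,|\Omega|=2\pi d.
\]

\medskip

\emph{Step 4.}
Suppose that two polynomials satisfy the conclusion. Their difference is
$O(\log|x|)$, so it is constant. They then have the same Hessian, and so the
same logarithmic term when $n=2$. The constant therefore tends to zero at
infinity, and $Q$ is unique.\qed

\section{Further remarks}

Yuan's theorem on entire solutions was not used above. It follows at once,
and so it too can be proved without the Evans--Krylov estimate.

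\begin{corollary}[Yuan \cite{Y06}]
If $|\Theta|>(n-2)\pi/2$, every smooth solution of $F(D^2u)=\Theta$ on all of
$\R^n$ is a quadratic polynomial.
\end{corollary}

\begin{proof}
We may assume that $\Theta>0$. By Theorem~\ref{thm.main}, $D^2u$ tends to a
matrix $A$ at infinity. Lemma~\ref{lem.sub} and the maximum principle give
$D^2u\le A$ everywhere. By Lemma~\ref{lem.mv}(i) with $t=0$, $D^2u=A$.
\end{proof}

Subsection~\ref{subsec.limit} depends on the minimality of the gradient
graph. Our argument therefore does not replace the auxiliary theorem
\cite[Theorem 2.1]{LLY20} on general concave uniformly elliptic operators,
which is applied there to other equations as well.

\end{document}
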